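# The Casimir Force between Real Plates in Randall Sundrum Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the Casimir force between two plates of arbitrary permittivity that lie on a Randall Sundrum brane and interact through a bulk electromagnetic field. The result is an exact extension of the Lifshitz formula. It holds at any temperature and includes the mixing of all Kaluza-Klein modes. The force is attractive for every pair of materials. With two branes, a heavy tower weakens the force by an amount linear in the inverse Kaluza-Klein mass, whereas sums over independent modes give an exponentially small increase. For $k=10^{19}$ GeV, we show that no material reaches 60% of the ideal Casimir energy at $0.5\,\mu$m and zero temperature if $kR\ge20$. Agreement with the Lifshitz force to 1% requires $kR\lesssim18.5$. With one brane, the leading correction is logarithmic.

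## I. Introduction

Why the electroweak scale lies so far below the Planck scale remains an open question. Randall and Sundrum (RS) [1] traced this hierarchy to the curvature of a fifth dimension,

$$ds^2=e^{-2k|y|}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2 .\tag{1.1}$$

In the two-brane model, RSI, matter sits at $y=\pi R$. There the scale $k$ is redshifted to

$$\mu=ke^{-L},\qquad L=\pi kR,\tag{1.2}$$

and the hierarchy calls for $kR\approx12$. In RSII, matter sits at $y=0$ and the other brane is removed to infinity. A bulk field appears on the brane as a tower of Kaluza-Klein (KK) modes, discrete in RSI and continuous in RSII.

These modes affect the Casimir force between plates at a distance $a$. Frank, Turan and Ziegler [2] represented the photon by a bulk scalar and summed over KK modes, each vanishing on the plates. In RSI they found an extra attraction and quoted $kR\lesssim20$ for $k=10^{19}$ GeV, with the force still standard up to $kR=20.8$. In RSII they found a relative correction of order $1/ka$. The mode sum was later extended to finite temperature [3], to the Maxwell field [4] and to real metals [5]. The last of these works gives the Lifshitz formula for each massive photon separately.

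Flachi and Tanaka [6] pointed out that such sums describe plates extending through the bulk. A plate on the brane couples to one combination of the modes and therefore mixes them. They treated a scalar with ideal boundary conditions, keeping two modes and expanding in a small overlap, and found a correction that is not exponentially suppressed. Saravani [7] studied ideal walls for a scalar with a continuum of masses.

To our knowledge, the force between real plates on the brane, with the Maxwell field and its whole tower, has not been calculated. We obtain it in closed form, Eqs. (2.7), (2.11) and (2.12), and derive its sign, its large-distance behavior and the resulting limit on $kR$.

We use the determinant and reflection methods of Ref. [8] and the Wiener-Hopf method [9]. A related reduction of a vector Wiener-Hopf problem to two scalar ones was used by Margetis [10] for edge plasmons.

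## II. Calculating the Casimir Force between Real Plates in RSI and RSII

We set $\hbar=c=k_B=1$. Matter on the brane feels the bulk Maxwell field only through the Euclidean brane-to-brane propagator. Between conserved currents this is $\delta_{\mu\nu}D$, with

$$D(Q^2)=\int\frac{d\rho(m)}{Q^2+m^2},\qquad \rho\ge0 .\tag{2.1}$$

In RSI, put $w=e^{ky}/k$. The mode profiles obey $w(f'/w)'=-m^2f$ with Neumann conditions at $w=1/k$ and $1/\mu$, and have norm $\int f^2dw/w$ [11]. Normalizing the zero mode to be the ordinary photon gives

$$D=\frac{L}{\mu Q}\,\frac{I_1(Q/\mu)K_0(Q/k)+K_1(Q/\mu)I_0(Q/k)}{I_0(Q/\mu)K_0(Q/k)-K_0(Q/\mu)I_0(Q/k)}
=\frac1{Q^2}+\Delta,\qquad \Delta=\sum_{N\ge1}\frac{g_N}{Q^2+m_N^2}.\tag{2.2}$$

The function $f'/w$ is a radial Dirichlet eigenfunction of the annulus $1/k<w<1/\mu$. Comparison with the disk gives $m_N\ge j_{0,N}\,\mu\ge2.4N\mu$, where $j_{0,N}$ are the zeros of $J_0$. Solving the mode equation with a brane source at $Q=0$, with the zero mode projected out, gives a length $\ell_0$:

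$$\ell_0^2\equiv\Delta(0)=\frac1L\int_{1/k}^{1/\mu}w\ln^2(kw)\,dw=\frac1{2\mu^2}\left[L-1+\frac{1-e^{-2L}}{2L}\right].\tag{2.3}$$

**The free energy.** For now $\rho$ is arbitrary. The plates fill the regions $z<0$ and $z>a$ of the brane. They are nonmagnetic, with local permittivities $\varepsilon_j(i\xi)=1+\chi_j$, where $\chi_j>0$ and $\xi^2\chi_j\le\omega_p^2$ for some constant $\omega_p$.

Let $\xi=2\pi lT$ be a Matsubara frequency, and let $p$ and $q$ be the momenta parallel and normal to the plates. We write

$$\kappa^2=\xi^2+p^2,\qquad Q^2=\kappa^2+q^2,\qquad \kappa_m^2=\kappa^2+m^2,\qquad \int_T\equiv T\sum_{l\in\mathbb Z}\int\frac{d^2p}{(2\pi)^2}.$$

The $l=0$ term means the limit $\xi\to0$. At $T=0$, $\int_T$ becomes $\int d^3\kappa/(2\pi)^3$.

We write the coupling $\frac12\chi\mathbf E^2$ as a Gaussian integral over a polarization $\mathbf P$ and integrate out the gauge field. This leaves the quadratic form

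$$\|\mathbf P\|^2=\int dz\,\frac{|\mathbf P|^2}{\chi}+\int d\rho\int dz\,dz'\,\frac{e^{-\kappa_m|z-z'|}}{2\kappa_m}\Big[\xi^2\,\mathbf P^*(z)\cdot\mathbf P(z')+\nabla\!\cdot\!\mathbf P(z)^*\,\nabla\!\cdot\!\mathbf P(z')\Big],\tag{2.4}$$

in which $\nabla\cdot\mathbf P$ includes surface charges.

Reflect and translate so that each plate occupies $z>0$. Take $p$ along $x$, write $\mathbf P=(-iu,P_y,v)$, and denote Laplace transforms by $\hat u(s)=\int_0^\infty e^{-sz}u\,dz$. Up to a phase, the divergence and curl of the transverse magnetic (TM) part $(u,v)$ are

$$\begin{pmatrix}X_L\\X_T\end{pmatrix}=M(s)\begin{pmatrix}\hat u\\\hat v\end{pmatrix},\qquad M(s)=\begin{pmatrix}p&s\\ s&p\end{pmatrix}.\tag{2.5}$$

Reflection reverses the sign of $v$. The term in (2.4) that couples the two plates is therefore

$$\int d\rho\,\frac{e^{-a\kappa_m}}{2\kappa_m}\Big[\xi^2\big(\hat P_{y1}^*\hat P_{y2}+\hat u_1^*\hat u_2-\hat v_1^*\hat v_2\big)+X_{L1}^*X_{L2}\Big]_{s=\kappa_m}.$$

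At $s=\kappa_m$ we have $X_{T1}^*X_{T2}-X_{L1}^*X_{L2}=(\xi^2+m^2)(\hat u_1^*\hat u_2-\hat v_1^*\hat v_2)$. The coupling thus equals $\langle V\mathbf P_1,UV\mathbf P_2\rangle$ in $L^2(d\rho)\otimes\mathbb C^3$. Here $U=e^{-a\kappa_m}$, and $V$ has one transverse electric (TE) and two TM components,

$$(V\mathbf P)_{\rm TE}=\frac{|\xi|\hat P_y(\kappa_m)}{\sqrt{2\kappa_m}},\qquad (V\mathbf P)_\alpha=\frac{\eta_\alpha X_\alpha(\kappa_m)}{\sqrt{2\kappa_m}},\qquad (\eta_L,\eta_T)=\frac{(m,|\xi|)}{\sqrt{\xi^2+m^2}} .\tag{2.6}$$

We integrate over $\mathbf P$ and drop the self-energies of the plates, which do not depend on $a$. The free energy and force per unit area are then

$$\mathcal E=\frac12\int_T\sum_{\rm TE,TM}\ln\det\big(1-\mathcal R_1U\mathcal R_2U\big),\qquad F=-\frac{\partial\mathcal E}{\partial a}.\tag{2.7}$$

The reflection operator is $\mathcal R_j=VV^\dagger$, with the adjoint taken in the norm (2.4) of plate $j$ alone.

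Two properties follow at once. First, $\mathcal R$ increases with $\chi$, because the norm decreases. Second, apply the positive $\rho$ term of (2.4) to $\mathbf P$ minus its mirror image and let $a\to0$. This gives $\|V\mathbf P\|\le\|\mathbf P\|$, so

$$0\le\mathcal R\le1 .\tag{2.8}$$

**The reflection operator.** For one plate, with $s=iq$,

$$\chi\|\mathbf P\|^2=\int\frac{dq}{2\pi}\left[\sigma_T|\hat P_y|^2+\frac{\sigma_L|X_L|^2+\sigma_T|X_T|^2}{p^2+q^2}\right],\qquad \sigma_T=1+\chi\xi^2D,\quad\sigma_L=1+\chi Q^2D .$$

Here we used $|X_L|^2+|X_T|^2=(p^2+q^2)(|\hat u|^2+|\hat v|^2)$. Define

$$\ln\phi_\alpha(s)^2=\frac{2s}{\pi}\int_0^\infty\frac{\ln\sigma_\alpha(q)}{s^2+q^2}\,dq .\tag{2.9}$$

These functions are analytic for ${\rm Re}\,s>0$, with $|\phi_\alpha|\ge1$ and $|\phi_\alpha(iq)|^2=\sigma_\alpha$.

The natural TM factor is ${\rm diag}(\phi_L,\phi_T)M/(s+p)$, but it is singular as a matrix at $s=p$. To repair it, let

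$$\tan\theta=\phi_T(p)/\phi_L(p),\qquad e=(\cos\theta,\sin\theta)^t,$$

let $e_\perp$ be a unit vector orthogonal to $e$, and set

$$\Phi(s)=\left[ee^t+\frac{p+s}{p-s}\,e_\perp e_\perp^t\right]{\rm diag}(\phi_L,\phi_T)\,\frac{M(s)}{s+p}.\tag{2.10}$$

The bracket is unitary for imaginary $s$. Its pole cancels, because the range of ${\rm diag}(\phi_L,\phi_T)M$ at $s=p$ is spanned by $e$. Also $\det\Phi=\phi_L\phi_T$. Hence $\Phi^{-1}$ is analytic in the right half-plane. It is bounded there, by continuity near $s=p$ and by inspection elsewhere. Since $\sigma_\alpha\le{\rm const}\,(1+q^2)$, the matrix $\Phi/(1+s)$ is bounded as well.

By the Paley-Wiener theorem, $h=\chi^{-1/2}\Phi\,(\hat u,\hat v)^t$ is therefore an isometry from TM polarizations of finite norm *onto* the Hardy space $H^2\otimes\mathbb C^2$. In this space, evaluation at the points $s,s'>0$ has the Gram kernel $1/(s+s')$. Inverting (2.10),

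$$\begin{pmatrix}X_L\\X_T\end{pmatrix}=\sqrt\chi\;{\rm diag}(\phi_L^{-1},\phi_T^{-1})\Big[(p+s)\,ee^t+(p-s)\,e_\perp e_\perp^t\Big]h(s).$$

The TE sector is the scalar case, with $h=\chi^{-1/2}\phi_T\hat P_y$. Putting $s=\kappa_m$ and $s'=\kappa_{m'}$, we obtain the kernels with respect to $d\rho$:

$$\boxed{\ \mathcal R^{\rm TE}(m,m')=\frac{\chi\xi^2}{2\sqrt{ss'}\,(s+s')\,\phi_T(s)\phi_T(s')}\ }\tag{2.11}$$

$$\boxed{\ \mathcal R^{\rm TM}_{\alpha\beta}(m,m')=\frac{\chi\,\eta_\alpha(m)\eta_\beta(m')}{2\sqrt{ss'}\,\phi_\alpha(s)\phi_\beta(s')}\left[\frac{p^2+ss'}{s+s'}\,\mathbb 1+p\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix}\right]_{\alpha\beta}\ }\tag{2.12}$$

The indices are ordered $(L,T)$. The diagonal kernels grow at most polynomially in $m$, so $\mathcal RU$ has finite trace. Equations (2.7), (2.11) and (2.12) are our exact expression for the force in both models.

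**Attraction.** Since $s,s'\ge p$,

$$\frac{p^2+ss'}{s+s'}-p=\frac{(s-p)(s'-p)}{s+s'}\ge0 .$$

Moreover $\sin2\theta\ge0$. Every entry of (2.11) and (2.12) is thus nonnegative. The expansion $-\ln\det(1-A)=\sum_n{\rm Tr}A^n/n$ converges by (2.8), and gives

$$-\mathcal E(a)=\int d\nu(\Omega)\,e^{-a\Omega},\qquad\nu\ge0,\tag{2.13}$$

where $\Omega$ is the sum of the $\kappa_m$ along a sequence of reflections. The force is attractive and its magnitude is completely monotone in $a$, for any two materials, any $T$ and any $\rho$.

In RSI, at order $\chi_1\chi_2$, the terms containing only the massless photon give the Lifshitz result. All other terms add to it. The tower therefore *strengthens* the force between dilute media.

**RSI with a heavy tower.** Let $F_\gamma$ collect the terms of (2.13) containing only the massless photon. All other terms have $\Omega\ge m_1$, so for $m_1a\ge2$

$$0\le|F|-|F_\gamma|\le m_1e^{-m_1a/2}\,|\mathcal E(a/2)| .\tag{2.14}$$

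The last factor is finite by (2.21) below. The force $F_\gamma$ has the Lifshitz form

$$F_\gamma=-\int_T\kappa\sum_{\rm TE,TM}n(Y),\qquad n(Y)=\frac1{e^Y-1},\qquad Y=2\kappa a-\ln(r_1r_2).\tag{2.15}$$

Setting $m=m'=0$ in (2.11) and (2.12) gives its amplitudes:

$$r_{\rm TE}=\frac{\chi\xi^2}{4\kappa^2\phi_T(\kappa)^2},\qquad r_{\rm TM}=r_{\rm TE}\,\frac{(\kappa-p)W+\kappa+p}{(\kappa+p)W+\kappa-p},\qquad W=\frac{(\kappa-p)\,\phi_L(p)^2}{(\kappa+p)\,\phi_T(p)^2}.\tag{2.16}$$

We mark values at $\Delta=0$ by a superscript 0 and put $\lambda^2=\kappa^2+\chi\xi^2$. Then $(\phi_L^0)^2=\varepsilon$, $\phi_T^0=(s+\lambda)/(s+\kappa)$ and $W^0=(\lambda-p)/(\lambda+p)$. Equation (2.16) returns the Fresnel amplitudes

$$r^0_{\rm TE}=\frac{\lambda-\kappa}{\lambda+\kappa},\qquad r^0_{\rm TM}=\frac{\varepsilon\kappa-\lambda}{\varepsilon\kappa+\lambda}.$$

Adding massive modes increases the norm (2.4) and leaves the photon component of $V$ unchanged. Hence $r\le r^0$, and $r$ decreases as $\Delta$ increases.

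To measure the decrease, define $A_\alpha=\ln(\phi_\alpha/\phi^0_\alpha)^2$. From $\Delta\le\ell_0^2$ we have $\ln(\sigma_T/\sigma_T^0)\le\ell_0^2\chi\xi^2Q^2/(\lambda^2+q^2)$. Equation (2.9) then gives, for $s\le\kappa$,

$$0\le A_T(s)\le\ell_0^2\chi\xi^2\frac{\kappa^2+\lambda s}{\lambda(\lambda+s)}\le\ell_0^2\kappa\lambda .$$

For the longitudinal factor, $\ln(\sigma_L/\varepsilon)=H(Q^2)$, where $H(t)=\ln[1+(1-1/\varepsilon)\,t\Delta(t)]$. This function obeys $H(0)=0$ and $0\le H'\le\ell_0^2$. Introduce

$$\ell(\varepsilon)=\frac1\pi\int_0^\infty\frac{dq}{q^2}\,\ln\!\Big[1+\big(1-\varepsilon^{-1}\big)\,q^2\Delta(q^2)\Big]\le\ell_0 .\tag{2.17}$$

Inserting $H(q^2)\le H(Q^2)\le H(q^2)+\ell_0^2\kappa^2$ and $H(q^2)\le\ell_0^2q^2$ in (2.9) yields

$$-\ell_0^2p^2\le A_L(p)-2p\ell\le\ell_0^2\kappa^2 .$$

Now regard $G=\ln(r_{\rm TM}/r_{\rm TE})$ as a function of $\ln W$. Its derivative is a difference of two logistic functions, so $|G'|\le1$ and $|G''|\le1/4$. At $W=W^0$ it equals $-\varepsilon\kappa p/(\varepsilon\kappa^2+p^2)$. Since $\ln(W/W^0)=A_L(p)-A_T(p)$, Taylor's theorem gives

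$$\left|\ln\frac{r_{\rm TE}}{r^0_{\rm TE}}\right|\le\ell_0^2\kappa\lambda,\qquad
\left|\ln\frac{r_{\rm TM}}{r^0_{\rm TM}}+\frac{2\ell\,\varepsilon\kappa p^2}{\varepsilon\kappa^2+p^2}\right|\le4\ell_0^2\kappa\lambda .\tag{2.18}$$

These inequalities hold for all parameter values. At first order only the TM amplitude changes, and it does so exactly as for a Feibelman surface parameter $d_\perp=-\ell$ [12]. In other words, the tower moves the induced surface charge a distance $\ell$ into the plate. Bulk transverse waves are governed by $\sigma_T$ and change only at order $\ell_0^2$, so refitting the bulk optical constants cannot absorb this term.

Substituting (2.18) in (2.15), and comparing with the Lifshitz force $F_{\rm Lif}$,

$$F-F_{\rm Lif}=\int_T\kappa\,|n'(Y^0_{\rm TM})|\sum_{j=1,2}\frac{2\ell(\varepsilon_j)\,\varepsilon_j\kappa p^2}{\varepsilon_j\kappa^2+p^2}+O(\ell_0^2).\tag{2.19}$$

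To control the remainder, note that $Y\ge2\kappa a$ and that $|n'|$ and $n''$ are decreasing. Apart from (2.14), the remainder is thus at most a numerical constant times the convergent integral

$$\ell_0^2\int_T\kappa^2\big[(\kappa+\omega_p)\,|n'(2\kappa a)|+\kappa\,n''(2\kappa a)\big].$$

A heavy tower therefore *weakens* the force, by an amount linear in $1/\mu$.

Consider good metals at $T=0$, described by the plasma model with penetration depth $\delta=1/\omega_p$, and suppose $\ell_0\ll\delta\ll a$. We may let $\varepsilon\to\infty$ in the first term of (2.19). The angular average of $p^2/\kappa^2$ is $2/3$, so the TM half of the force is evaluated at the distance $a+4\ell/3$, with $\ell=\ell(\infty)$. This gives

$$\frac{F}{F_{\rm Lif}}=1-\frac83\,\frac{\ell}{a}\,\Big[1+O(\delta/a)+O(\ell_0/\delta)\Big].\tag{2.20}$$

The order of limits matters. Let $\psi$ be the factor (2.9) of the function $Q^2D$. If $\chi\to\infty$ first, then

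$$\phi_L/\sqrt\chi\to\psi,\qquad \phi_T/\sqrt\chi\to|\xi|\,\psi/(s+\kappa),\qquad \cos2\theta\to p/\kappa .$$

Both amplitudes become $\psi(\kappa)^{-2}\simeq e^{-2\kappa\ell}$, and the relative correction is $-8\ell/a$. Treating a real metal as a perfect conductor overestimates the effect threefold.

**RSI at any mass scale.** We also need a bound that holds when the tower is light. Equation (2.8) gives

$${\rm Tr}(\mathcal R_1U\mathcal R_2U)^n\le{\rm Tr}\big(\mathcal R_1^{1/2}U^2\mathcal R_1^{1/2}\big)^n\le{\rm Tr}\,\mathcal R_1U^{2n}.$$

The second step is Jensen's inequality applied to each eigenvector, using $\|\mathcal R_1^{1/2}\|\le1$. Write $\kappa_N=\kappa_{m_N}$, and let $\bar{\mathcal R}_N$ be the sum of the three diagonal entries of $\mathcal R_1$ at level $N$. Then

$$|\mathcal E|\le\frac12\int_T\sum_{N\ge0}\bar{\mathcal R}_N\,\big|\ln(1-e^{-2a\kappa_N})\big|,\qquad
\bar{\mathcal R}_N\le\frac{g_N(\kappa_N+\kappa)(3\kappa_N+\kappa)}{4\kappa_N^2\,\psi(\kappa_N)^2},\tag{2.21}$$

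with $g_0=1$. The last expression is the limit $\chi\to\infty$ of (2.11) and (2.12). Equation (2.8) also gives $\bar{\mathcal R}_N\le3$ and $\bar{\mathcal R}_0\le2$. The ideal mode sum is thus an upper bound on $|\mathcal E|$, as anticipated in [6].

**RSII.** Here $D\propto K_1(Q/k)/[QK_0(Q/k)]$, and there is no normalizable massless photon [11]. For $m\ll k$, $d\rho\propto dm/[m\ln^2(k/m)]$. Equations (2.7)–(2.13) apply unchanged.

To see the size of the effect, we take perfect conductors at $T=0$ and work to first order in $1/\ln(ka)$, without bounding the higher orders. Modes with $m\ll1/a$ act as one massless photon. Relative to it, the others have weight $dg=dm/[m\ln(ka)]$.

For a mode of small weight $g$, Eqs. (2.11) and (2.12) give $r=1-g\kappa/\kappa_m$ in both polarizations. In each polarization, the squared photon-to-massive entries add up to $g\kappa/\kappa_m$. Each $\ln\det$ therefore changes by

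$$2g\,\frac{\kappa}{\kappa_m}\,\frac{e^{-2\kappa a}-e^{-(\kappa+\kappa_m)a}}{1-e^{-2\kappa a}} .$$

We expand the denominator, substitute $\kappa_m=\kappa(1+2t)$ and integrate over $\kappa$. With $F_0=-\pi^2/240a^4$,

$$\frac F{F_0}\simeq1-\frac{90}{\pi^4\ln(ka)}\sum_{j\ge1}\int_0^\infty\frac{j^{-3}-(j+t)^{-3}}{t(1+t)}\,dt\approx1-\frac{1.9}{\ln(ka)} .\tag{2.22}$$

The series begins $11/6+0.169+0.041+\cdots$.

**Limits on $kR$.** As in Ref. [2], we take $k=10^{19}$ GeV, $a=0.5\,\mu$m and $T=0$, so that $\mu a=e^{65.40-L}$. Suppose first that $kR\ge20$. Then $L\ge62.8$ and $\mu a\le13.1$. We bound the two parts of (2.21) in units of $\mathcal E_0=\pi^2/720a^3$.

For the massive modes, normalizing the Bessel profiles gives

$$g_N=\frac{2L}{1-B(m_N/\mu)/B(m_N/k)},\qquad B=J_0^2+Y_0^2 .$$

The function $B(x)$ decreases, while $xB(x)$ increases to $2/\pi$ [13]. Also $B(10^{-3})>20$. The ratio in the denominator is therefore below $0.014$ for $m_N\le10^{-3}k$, and below $32e^{-L}$ otherwise. Thus $g_N\le2.03L$.

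Next, we use $I_1(x)/I_0(x)\ge x/(1+\sqrt{1+x^2})$ [14] in (2.2). Together with $(1+\sqrt{1+x^2})^2\le\frac43(x^2+4)$, it gives

$$D\ge\frac{\sqrt3\,L}{2\mu\sqrt{Q^2+4\mu^2}},\qquad\text{hence}\qquad \psi(s)^2\ge\frac{\sqrt3\,L\,(s+\kappa)^2}{2\mu\,\big(s+\sqrt{\kappa^2+4\mu^2}\big)} .$$

Since $m_N>2\mu$, it follows that

$$\bar{\mathcal R}_N\le1.18\,\mu\left(\frac1{\kappa_N}+\frac2{\kappa_N+\kappa}\right).$$

The resulting summand decreases with the mass, and $m_N\ge2.4N\mu$. We may therefore bound $\sum_{N\ge1}$ by $\int_0^\infty dm/(2.4\mu)$. In polar coordinates in the $(\kappa,m)$ plane, the massive part is at most

$$\frac12\cdot\frac{1.18}{2.4}\int_0^{\pi/2}\cos^2\!\vartheta\left(1+\frac2{1+\cos\vartheta}\right)d\vartheta=\frac{1.18}{4.8}\left(4-\frac{3\pi}4\right)<0.41 .\tag{2.23}$$

Because $e^{-2na\kappa_N}\le e^{-m_1a}e^{-na\kappa_N}$, it is also at most $8\times0.41\,e^{-2.4\mu a}$.

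For the photon, put $m_*=2.4\mu$ and $b^2=\ell_0^2+m_*^{-2}$. Then

$$\Delta\ge\frac{\ell_0^2}{1+Q^2/m_*^2},\qquad\text{so}\qquad \ln\psi(\kappa)\ge{\rm arsinh}(b\kappa)-{\rm arsinh}(\kappa/m_*).\tag{2.24}$$

Here $b\mu\ge5.55$ and $bm_*\ge13.3$. The right side increases with $\kappa$, and by concavity of arsinh it exceeds $0.645\,b\kappa$ for $b\kappa\le2$. Hence $\psi(\kappa)^{-2}\le e^{-1.29\,b\kappa}+0.076$ for all $\kappa$. The photon part is then at most

$$0.076+S\!\left(\frac{3.579}{\mu a}\right),\qquad S(x)=\frac1{\zeta(4)}\sum_{n\ge1}\frac1{n(n+x)^3}.$$

Keeping two terms of $S$ and setting $x=0$ in the rest gives $S(1.43)<0.095$ and $S(0.273)<0.506$. There are two cases:

- For $\mu a\le2.5$, the total is below $0.41+0.076+0.095=0.581$.
- For $2.5\le\mu a\le13.1$, it is below $0.009+0.076+0.506=0.591$.

We conclude that

$$|\mathcal E|<0.6\,\mathcal E_0\qquad\text{for every }kR\ge20\text{ and every pair of materials.}\tag{2.25}$$

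Sphere-plate experiments measure $\mathcal E$ through the proximity relation. They agree with the Lifshitz value, which for gold at this distance is about $0.85\,\mathcal E_0$ [15]. Even a 15% error, as allowed in Ref. [2], leaves more than $0.7\,\mathcal E_0$. The whole range $kR\ge20$ is excluded.

For $kR<20$ we have $m_1a>31$, and the term (2.14) is negligible. Equations (2.17) and (2.24) give $b-1/m_*\le\ell\le\ell_0$. At $kR=18.5$, where $\mu\approx570$ eV, this places $\ell$ between $1.7$ and $1.85$ nm. The penetration depth of gold is $\delta\approx22$ nm, so (2.20) applies and predicts a reduction of about 1%.

The lower bound on $\Delta$ in (2.24) grows with $kR$, and $r$ decreases with $\Delta$. At fixed permittivity, a reduction of at least about this size therefore persists for all larger $kR$. Agreement with the Lifshitz force within a small fraction $\tau$ requires

$$kR\lesssim18.5+\frac1\pi\ln\frac{\tau}{0.01}.\tag{2.26}$$

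Unlike (2.25), this is a leading-order estimate, and we have not fitted it to data. At the same value of $kR$, the mode sum gives a correction of order $e^{-2m_1a}$ with $m_1a>3000$. In RSII, Eq. (2.22) gives a reduction of about 3%.

Finally, we check the new TM kernel against a known result. Take a single massive photon, so that $\psi=(s+\kappa)/(s+\kappa_m)$, and let $\chi\to\infty$. The matrix (2.12) has trace $1+\Lambda$ and determinant $\Lambda$, where $\Lambda=(\kappa_m-\kappa)/(\kappa_m+\kappa)$. Its contribution to (2.7) is

$$\ln\big[(1-e^{-2a\kappa_m})(1-\Lambda^2e^{-2a\kappa_m})\big].$$

This reproduces the discrete and continuum Proca contributions obtained by matching boundary conditions in Ref. [5].

## III. Conclusion

We have solved the Casimir problem for two real half-spaces on an RS brane, with a bulk Maxwell field, at any temperature and with all KK modes included. The reflection operators are given explicitly by two scalar integrals. Their entries are nonnegative, so any two materials attract.

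In RSI, the mixing of the modes changes both the sign and the size of the correction found from mode sums. A heavy tower displaces the induced surface charge by $\ell\approx\mu^{-1}\sqrt{\pi kR/2}$ and reduces the force between good metals by the fraction $8\ell/3a$. For $k=10^{19}$ GeV, values $kR\ge20$ are excluded whatever the plates are made of. A 1% measurement reaches $kR\approx18.5$. This corresponds to a KK scale about a hundred times higher than at $kR=20$, and about a thousand times higher than at $kR=20.8$, where the force of Ref. [2] begins to change. In RSII, the leading correction for a bulk photon is of order $1/\ln(ka)$, not $1/ka$.

Collider and electroweak limits on bulk gauge fields [11] remain much stronger than these Casimir limits, and $kR\approx12$ is unaffected by them. The metal's own surface response [12] has the same form as the leading KK term, so it will limit further gains in sensitivity.
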